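\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\NPP}{\ensuremath{\mathrm{NP}^{\mathrm{PosSLP}}}}
\newcommand{\CCSP}{\mathrm{CCSP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}[1]{\llbracket #1\rrbracket}

\title{Convex, Concave, or Both:\\ Classifying Binary Continuous Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous constraint satisfaction problems (CCSPs) that consist of linear constraints and further constraints on two real variables. Miltzow and Schmiermann proved that a convexly curved and a concavely curved constraint together give \ER-hardness, provided both curves pass through the origin with rational first and second derivatives. They asked what happens with concave constraints alone, and whether rationality is needed.

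We answer both questions and obtain a classification. Take any finite family of closed semi-algebraic subsets of the plane as constraints, and allow algebraic constants. If the family has both a convex and a concave boundary arc, the CCSP is \ER-complete. In every other case it lies in \NPP. This bound is tight: the single concave constraint $y\le x^2$ gives an \NPP-complete problem. Hence concave constraints reach \ER-hardness if and only if $\ER=\NPP$. On the hardness side, we show that a curved equality constraint needs no arithmetic hypothesis at all, and that algebraic derivatives suffice for inequalities.

As an application, packing disks, or translates of arbitrary convex semi-algebraic pieces, into a polygon is in \NPP.
\end{abstract}

\section{Introduction}

Do some given disks fit into a given square? This packing problem is \NP-hard~\cite{DFL} and lies in \ER, but its exact complexity is unknown. Abrahamsen, Miltzow and Seiferth~\cite{AMS} proved that many neighbouring problems are \ER-complete, among them packing non-convex curved pieces by translations. Their reductions start from a continuous constraint satisfaction problem and need two non-linear gadgets, one for a convex inequality and one for a concave inequality. That such a pair suffices is the main theorem of Miltzow and Schmiermann~\cite{MS}.

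Convex pieces that may only be translated provide just one of the two gadgets. The offset between two pieces has to avoid a convex set, which is a concave condition. Both papers leave this case open, and \cite{MS} suggests that concave constraints might define a complexity class of their own, named \texttt{Concave} there.

We identify this class as \NPP. We also remove the rationality assumptions from the theorem of~\cite{MS}. Together, these results cover all closed semi-algebraic constraints on two variables. We first recall the setting.

\subsection{Constraint Satisfaction Problems}

\begin{definition}[CCSP]
Let $\Gamma$ be a finite set of relations on $\R$. An instance of $\CCSP(\Gamma)$ is a conjunction of constraints of the forms
\[
x+y=z,\qquad x\ge 0,\qquad x=1,\qquad (x_1,\dots,x_l)\in R\quad(R\in\Gamma).
\]
The question is whether it has a real solution. A \emph{constant} is a relation $x=\alpha$ with $\alpha\in\R$.
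\end{definition}

The first three forms express every rational linear inequality with polynomial overhead, and we use such inequalities freely. A set is \emph{semi-algebraic} if it is defined by a quantifier-free formula built from variables, $0,1,+,\cdot,\ge,>$ and Boolean connectives. In particular, it is defined over $\Q$. We regard a unary relation as a binary one that ignores its second argument.

Bodirsky, Jonsson and von Oertzen~\cite{BJO} classified these problems for semi-linear $\Gamma$. They also proved \NP-hardness for semi-algebraic relations that fail to be essentially convex, when rational points witness the failure. Stade~\cite{Stade25} proved \NP-membership for a family of CCSPs with at most two variables per constraint, and thus without addition. Hardness of approximation for CCSPs is studied in~\cite{Stade26,DHKMV}.

\subsection{Existential Theory of the Reals and PosSLP}

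The class \ER{} contains the problems that reduce, by polynomial-time many-one reductions, to deciding whether a quantifier-free formula as above has a real solution. See~\cite{SCM} for a survey.

A \emph{straight-line program} starts from the number $1$ and applies a sequence of operations $+,-,\times$ to earlier results. The problem PosSLP asks whether the last result is positive~\cite{ABKM}. Allowing division makes no difference, since numerators and denominators can be stored separately. Thus \NPP{} describes verification with exact unit-cost arithmetic and a \emph{binary} witness, whereas \ER{} allows a real witness. We have
\[
\NP\subseteq\NPP\subseteq\ER .
\]
Neither inclusion is known to be strict, and equality in the second is conjectured in~\cite{SCM}. Recent preprints place \ER{} in the counting hierarchy~\cite{OpenAI,Meiburg}.

\subsection{Results}

The classification depends only on the way in which the boundaries of the relations bend.

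\begin{definition}[Arcs]
Let $R\subseteq\R^2$ and $p\in R$. Translate $p$ to the origin, possibly exchange the two axes, and possibly reverse the second one. Suppose that $R$ then contains the graph of a $C^3$-function $f\colon[-r,r]\to\R$ with $r>0$, $f(0)=0$ and $f''(0)>0$. We say that $R$ has
\begin{itemize}
\item a \emph{convex arc} at $p$ if $y\ge f(x)$ for all $(x,y)\in R\cap[-r,r]^2$,
\item a \emph{concave arc} at $p$ if $y\le f(x)$ for all $(x,y)\in R\cap[-r,r]^2$.
\end{itemize}
We call $f''(0)$ a \emph{bend} of the arc. A family of relations is \emph{two-sided} if some member has a convex arc and some member has a concave arc. Otherwise it is \emph{one-sided}.
\end{definition}

A disk has only convex arcs, and the complement of an open disk has only concave ones. A circle has both kinds, and a polygon has neither.

\begin{theorem}[Classification]\label{thm:main}
Let $\Gamma$ be a finite set of closed semi-algebraic subsets of $\R^2$.
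\begin{enumerate}
\item[(a)] If $\Gamma$ is two-sided, then $\CCSP(\Gamma\cup K)$ is \ER-complete for some set $K$ of at most two algebraic constants.
\item[(b)] If $\Gamma$ is one-sided, then $\CCSP(\Gamma\cup K)\in\NPP$ for every finite set $K$ of algebraic constants.
\end{enumerate}
\end{theorem}

Both parts follow from more general statements. For the upper bound, the relations may be part of the input.

\begin{theorem}[One-sided constraints]\label{thm:upper}
Consider conjunctions of addition constraints and binary constraints, where each binary relation is closed and is given in the input by a quantifier-free formula. For instances whose relations form a one-sided family, satisfiability is decidable in \NPP.
\end{theorem}

The simplest concave constraint already attains this bound.

\begin{theorem}[Completeness]\label{thm:complete}
The problems $\CCSP(\{y\le x^2\})$ and $\CCSP(\{y\ge x^2,\ x\in\{0,1\}\})$ are \NPP-complete under polynomial-time many-one reductions.
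\end{theorem}

For the lower bound, the relations need not be closed or semi-algebraic.

\begin{theorem}[Two-sided constraints]\label{thm:lower}
Let $R_1$ have a convex arc at $p_1$ with bend $a$, and let $R_2$ have a concave arc at $p_2$ with bend $b$. Suppose that $b/a$ is algebraic. Then $\CCSP(\{R_1,R_2\}\cup K)$ is \ER-hard, where $K$ consists of the coordinates of $p_1$ and $p_2$.

If $p_1=p_2=(0,0)$, the problem stays \ER-hard in the following form. The constraint $x=1$ is replaced by $x=\delta$. Here $\delta=T(n)$, where $n$ is the number of variables and $T\colon\mathbb N\to\Q_{>0}$ is any fixed bounded function computable in time polynomial in $n$. We are promised that all solutions lie in $[-\delta,\delta]^n$ and apply $R_1,R_2$ only to points in a prescribed neighbourhood of the origin.
\end{theorem}

The second paragraph is the format used in~\cite{MS}. Theorem~1.11 of that paper gives hardness for one constraint $f(x,y)=0$. Theorem~1.13 gives hardness for a convexly curved constraint $f(x,y)\ge0$ together with a concavely curved constraint $g(x,y)\ge0$. The functions are $C^3$ and vanish at the origin, with non-zero gradient and curvature there. Their first and second partial derivatives at the origin are required to be rational.

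\begin{corollary}\label{cor:MS}
In \cite[Theorem~1.11]{MS}, the rationality assumption can be deleted. In \cite[Theorem~1.13]{MS}, ``rational'' can be replaced by ``algebraic''. Moreover, $\CCSP(\{y=h(x)\})$ is \ER-hard for every $C^3$-function $h$ on an open interval that is not affine.
\end{corollary}

\begin{corollary}\label{cor:packing}
The following problems are in \NPP.
\begin{enumerate}
\item[(a)] Packing by translations, where the container is a polygon with rational corners and the pieces are compact convex semi-algebraic sets with non-empty interior. This includes packing disks into a square.
\item[(b)] Exact feasibility of a system $q_1\ge0,\dots,q_m\ge0$, and of a system $q_1\le0,\dots,q_m\le0$, where the $q_i$ are convex rational polynomials of degree at most two in any number of variables.
\end{enumerate}
\end{corollary}

\subsection{Discussion}

\paragraph{Concave Constraints.}
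By Theorems~\ref{thm:upper} and~\ref{thm:complete}, some CCSP with closed semi-algebraic binary constraints and no convex arc is \ER-hard if and only if $\ER=\NPP$. The question about concave constraints in~\cite{MS} is therefore equivalent to the conjecture in~\cite{SCM}. We do not decide that conjecture. If it fails, then the two cases of Theorem~\ref{thm:main} are different, and having both kinds of arc is necessary for \ER-hardness. We do not claim that every one-sided family is \NPP-complete. For instance, $\Gamma=\emptyset$ gives linear programming.

\paragraph{Convex Constraints.}
Tarasov and Vyalyi~\cite{TV} reduced the comparison of straight-line programs to semidefinite feasibility. Their result is the closest precedent for the convex half of Theorem~\ref{thm:complete}. We know of no earlier PosSLP-hardness result for concave constraints, and of no earlier \NPP{} upper bound for either kind.

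\paragraph{Packing.}
Corollary~\ref{cor:packing}(a) concerns two open problems of~\cite{AMS}, on disks and on convex curved pieces. Neither problem is \ER-complete unless $\ER=\NPP$. Whether they are in \NP{} remains open.

\paragraph{Constants and Arity.}
We do not know whether the constants in Theorem~\ref{thm:main}(a) are needed for inequalities whose boundaries have no rational points. Relations of higher arity are also not classified here. In particular, our upper bound does not cover semidefinite programming.

\subsection{Proof Overview}

\paragraph{Approximate Solutions.}
As in~\cite{MS}, it is enough to satisfy all constraints up to a doubly exponentially small error. Our certificate is a short straight-line program that computes such an approximate solution. Newton's method has been combined with PosSLP in this way before~\cite{ABKM,ESY}. The difficulty here is that the system may be extremely ill-conditioned, so that Newton's method gains only a few bits per step and would need exponentially many steps.

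\paragraph{The Center.}
We aim at the point $z^*$ that maximizes the product of the slacks. In the convex case this is the analytic center~\cite{Sonnevend}. At $z^*$, a positive combination of the gradients vanishes. Since all constraints bend the same way, their Hessians cannot cancel in this combination.

\paragraph{Zooming In.}
Suppose we know $z^*$ up to an error $\eps$. Directions in which the Jacobian is much larger than $\eps$ are located by the values of the constraints. Directions in which it is much smaller are located by the vanishing combination of gradients. So we make fast progress unless $\eps$ is near one of a few critical scales, and near those we guess some bits. Related ideas are deflation~\cite{LVZ}, stabilized sequential quadratic programming~\cite{Wright}, and the long steps of Vavasis and Ye~\cite{VY}.

\paragraph{Exact Squares.}
For Theorem~\ref{thm:complete}, we maintain every number together with its exact square. Suitable identities then force new inequalities $y\le x^2$ to be tight. The key identity is that $w+Sw=e$ implies $|w|^2=e\cdot w$ when $S$ is skew-symmetric.

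\paragraph{Algebraic Bends.}
For Theorem~\ref{thm:lower}, we follow~\cite{MS} and scale the instance down until the curves look like parabolas. The new ingredient is a rational matrix with positive eigenvectors, which makes the two parabolas agree without using their coefficients.

\section{Cheap Points}\label{sec:cheap}

This section proves the statement behind Theorem~\ref{thm:upper}: a solvable system of strict inequalities that all bend the same way has a solution with a short straight-line program.

\subsection{Cheap Numbers}

Throughout, ``polynomial'' means polynomially bounded in a size parameter, which will be the length of the instance. The polynomials in the conclusion of a statement depend only on those in its hypotheses. We write $|\cdot|$ for the Euclidean norm and take logarithms to base two.

\begin{definition}[Cheap, moderate]
A rational number or vector is \emph{cheap given} some rational numbers if it can be computed from them and from $1$ by polynomially many operations $+,-,\times,/$. It is \emph{cheap} if nothing needs to be given. A positive real number is \emph{moderate} if it lies between $2^{-2^k}$ and $2^{2^k}$ for a polynomial $k$.
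\end{definition}

We only ask that the computation exists, so it may depend on information that we could not find efficiently. The number of operations does not depend on the size of the given numbers. Hence a chain of polynomially many vectors, each cheap given the previous one, has a cheap last element if it has a cheap first one. Moderate powers of two are cheap, and the absolute value of a non-zero cheap number is moderate. We use two simple tools.

\begin{itemize}
\item \emph{Rounding.} Let $x\in\Q^n$ and $|x-z|\le C\tau$, where $\tau$ is moderate and $n$ and $\log C$ are polynomial. Then some $x'$ with $|x'-z|\le\tau$ is cheap given $x$. Indeed, add to each coordinate a suitable integer multiple of a power of two in $[\tau/2n,\tau/n]$. These integers have polynomially many bits.
\item \emph{Vertices.} A non-empty bounded polyhedron given by polynomially many rational inequalities contains a point that is cheap given their coefficients. Indeed, a vertex is computed by Gaussian elimination.
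\end{itemize}

We also need to approximate roots. Deterministic results of this type are due to Renegar~\cite{Renegar}, but our version has a short proof.

\begin{lemma}\label{lem:root}
Let $P\in\Q[Y]$ be non-zero of polynomial degree $d$. Let $\alpha$ be a real root whose absolute value is at most a moderate number, and let $\xi$ be moderate. Then a number within $\xi$ of $\alpha$ is cheap given the coefficients of $P$.
\end{lemma}

\begin{proof}
The case $d=1$ is a division. For $d\ge2$, let $\beta$ be nearest to $\alpha$ among $0$ and the real roots of $P'$ and $P''$, and put $r=|\alpha-\beta|\le|\alpha|$. Recursively approximate $\beta$ within $\xi/2$. If $r\le\xi/2$, we are done.

Otherwise $P'(\alpha)\ne0$, and $|P'|$ is monotone on $[\alpha-r,\alpha+r]$. So $|P'|\le|P'(\alpha)|$ on one half of this interval. The inequalities of Markov and Chebyshev give $|P''|\le C|P'(\alpha)|/r$ on the whole interval, with $1\le C\le 2^{O(d)}$. Rounding turns the approximation of $\beta$ into a number $y$ with $C|y-\alpha|/r\le1/2$. Each Newton step replaces $C|y-\alpha|/r$ by at most its square, so polynomially many steps suffice. The recursion has depth less than $d$. Each level halves $\xi$ and at most doubles the bound on the root.
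\end{proof}

\subsection{The Center}

\begin{proposition}\label{prop:cheap}
Let $s\in\{1,-1\}$, let $m,n$ be polynomial, and let $B\ge1$ be a moderate power of two. For $i=1,\dots,m$, let
\[
g_i(z)=\ell_i(z)+\varphi_i(z_{j(i)}).
\]
Here $\ell_i$ is an affine function on $\R^n$ with cheap coefficients, and $\varphi_i$ is a $C^3$-function on a compact interval $I_i$ with cheap endpoints and length $w_i>0$. Assume the following for every $i$.
\begin{enumerate}
\item[(i)] On $I_i$ we have $2w_i|\varphi_i'''|\le\varphi_i''$, and $|\varphi_i|$ and $\varphi_i''$ are at most a moderate number.
\item[(ii)] For rational $a\in I_i$ and moderate $\xi$, approximations of $\varphi_i(a),\varphi_i'(a),\varphi_i''(a)$ within $\xi$ are cheap given $a$.
\item[(iii)] A point $z^\circ\in[-B/2,B/2]^n$, the same for all $i$, has $z^\circ_{j(i)}\in I_i$ at moderate distance from both endpoints, and $sg_i(z^\circ)$ is positive and moderate.
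\end{enumerate}
Then there is a cheap $z\in[-B,B]^n$ with $z_{j(i)}\in I_i$ and $sg_i(z)>0$ for all $i$.
\end{proposition}

By (i), every $g_i$ is convex. So $s=1$ describes concave constraints and $s=-1$ describes convex ones. Affine constraints fit either sign, with $\varphi_i=0$ and $I_i=[-B,B]$. The rest of this section proves the proposition.

\paragraph{Extra Constraints.}
Add affine constraints stating that $z_{j(i)}$ is in the interior of $I_i$ and that $|z_j|<B$. For every $j$, also add the function $z_j^2+2sB^2$ on $[-B,B]$. The hypotheses still hold, and we again write $m$ for the number of functions. Now $m\ge n$. In the rest of this section, $O(\cdot)$ hides factors polynomial in $m$.

The set $\Omega$ on which all $sg_i$ are positive is open and bounded, and $\prod_i sg_i$ vanishes on its boundary. Let $z^*\in\Omega$ maximize this product. Each factor is at most a moderate number, and the product is at least its value at $z^\circ$. Hence every $sg_i(z^*)$ is moderate.

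\paragraph{Scaling.}
Multiply each $g_i$ by a moderate power of two so that $sg_i(z^*)\in[1,2)$. Thanks to the added squares, the sum $\sum_{i:\,j(i)=j}\varphi_i''(z_j^*)$ is moderate for every $j$. Rescale $z_j$ by a moderate power of two so that this sum lies in $[1,4)$. These changes preserve (i), (ii) and cheapness.

Let $J$ be the Jacobian of $g=(g_1,\dots,g_m)$ at $z^*$, and put $\lambda_i=1/|g_i(z^*)|$. The logarithmic derivative of the product vanishes at $z^*$, and all $g_i(z^*)$ have the same sign. Therefore
\begin{equation}\label{eq:center}
J^\top\lambda=0,\qquad\lambda\in[\tfrac12,1]^m .
\end{equation}
By (i), $\varphi_i''$ is either identically zero or varies on $I_i$ by a factor of at most $e^{1/2}<2$. In particular, $\varphi_i''\le8$ and $|\varphi_i'''|\le4/w_i$ on $I_i$.

Fix an integer $E\ge2$ with polynomially many bits such that $|z^*|\le2^E$. The \emph{critical scales} are the numbers $1$ and $2^E$, the lengths $w_i$, and the positive singular values of $J$. There are at most $2m+2$ of them.

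\subsection{Zooming In}

\paragraph{The Quadratic Model.}
Let $x\in\Q^n$ and $h=x-z^*$, with $|h|\le\eps$. Let $a_i$ be the point of $I_i$ nearest to $x_{j(i)}$. Obtain $q_i$ from $g_i$ by replacing $\varphi_i$ with its second-order Taylor polynomial at $a_i$, using approximations within a moderate $\xi\le 2^{-E}/(100m)$. If $\varphi_i=0$, take $q_i=g_i$. Let $M$ be the Jacobian of $q=(q_1,\dots,q_m)$ at $x$. Let $H_i$ be the Hessian of $q_i$, and write $H_\mu=\sum_i\mu_iH_i$. All these data are cheap given $x$.

The matrices $H_i$ are diagonal and have norm at most $9$. For $\mu\in[\frac12,2]^m$, each diagonal entry of $H_\mu$ is at least $\frac14-2m\xi$. Hence
\begin{equation}\label{eq:pd}
u^\top H_\mu u\ge|u|^2/5\qquad\text{for all }u\in\R^n,\ \mu\in[\tfrac12,2]^m .
\end{equation}
Put $t_i=|a_i-z^*_{j(i)}|$, so that $t_i\le\min(\eps,w_i)$. Taylor's theorem gives
\begin{align*}
|q_i(z^*)-g_i(z^*)|&\le t_i^3/w_i+\xi(1+t_i)^2,\\
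|\nabla q_i(z^*)-\nabla g_i(z^*)|&\le2t_i^2/w_i+\xi(1+t_i).
\end{align*}
Since $q_i(z^*)=q_i(x)-(Mh)_i+\frac12h^\top H_ih$, the first estimate yields
\begin{equation}\label{eq:value}
q(x)-Mh=g(z^*)+O(\eps^2+\xi).
\end{equation}

\begin{lemma}\label{lem:zoom}
Let $\eps,\rho\in[1,2^E]$ be powers of two such that no critical scale lies strictly between $\eps/\rho$ and $\eps\rho$. If $x\in\Q^n$ and $|x-z^*|\le\eps$, then some $x'$ with $|x'-z^*|=O(\eps/\sqrt\rho)$ is cheap given $x$.
\end{lemma}

\begin{proof}
Each $w_i$ is at least $\eps\rho$ or at most $\eps/\rho$. In both cases $t_i^2/w_i\le\eps/\rho$. Also $\xi(1+t_i)\le\eps/\rho$. As $\nabla q_i(x)=\nabla q_i(z^*)+H_ih$, every vector $\mu=O(1)$ satisfies
\begin{equation}\label{eq:grad}
M^\top\mu=J^\top\mu+H_\mu h+O(\eps/\rho).
\end{equation}
Below, $C_1$ and then $C_2$ are sufficiently large integers of size $O(1)$.

\paragraph{Multipliers.}
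Consider the linear inequalities
\[
\mu\in[\tfrac12,2]^m,\qquad\|M^\top\mu\|_\infty\le C_1\eps .
\]
By \eqref{eq:center} and \eqref{eq:grad}, $\lambda$ is a solution. So some solution $\mu$ is cheap given $x$, and we fix it. By \eqref{eq:grad}, $J^\top\mu=O(\eps)$.

Split $\mu=\mu_++\mu_-$ orthogonally along the eigenspaces of $JJ^\top$. The part $\mu_-$ belongs to the eigenvalues at most $(\eps/\rho)^2$. The part $\mu_+$ belongs to the remaining ones, which are at least $(\eps\rho)^2$. Then
\begin{equation}\label{eq:split}
|\mu_+|\le\frac{|J^\top\mu|}{\eps\rho}=O(1/\rho),\qquad J^\top\mu_-=O(\eps/\rho).
\end{equation}
We use this splitting only in the analysis.

\paragraph{The Step.}
Consider the following linear inequalities in $(d,\nu)\in\R^n\times\R^m$:
\begin{equation}\label{eq:LP}
\|q(x)-Md\|_\infty\le C_2\eps^2,\qquad
\|\nu\|_\infty\le C_2/\rho,\qquad
\|M^\top(\mu-\nu)-H_\mu d\|_\infty\le C_2\eps/\rho .
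\end{equation}
The pair $(h,\mu_+)$ is a solution. The first inequality follows from \eqref{eq:value}, since $|g_i(z^*)|<2$ and $\eps\ge1$. The second follows from \eqref{eq:split}. For the third, \eqref{eq:grad} and \eqref{eq:split} give
\[
M^\top\mu_--H_\mu h=J^\top\mu_--H_{\mu_+}h+O(\eps/\rho)=O(\eps/\rho).
\]
Now let $(d,\nu)$ be any solution, and put $u=h-d$ and $\omega=\mu_+-\nu$. Comparing the two solutions gives
\[
Mu=O(\eps^2),\qquad\omega=O(1/\rho),\qquad H_\mu u+M^\top\omega=O(\eps/\rho).
\]
By \eqref{eq:pd},
\[
|u|^2/5\le u^\top(H_\mu u+M^\top\omega)-\omega^\top Mu\le O(\eps/\rho)\,|u|+O(\eps^2/\rho).
\]
Hence $|u|=O(\eps/\sqrt\rho)$. In particular, the polyhedron \eqref{eq:LP} is bounded, so one of its points $(d,\nu)$ is cheap given $x$. The point $x'=x-d$ satisfies $x'-z^*=u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cheap}]
We maintain a point $x$ and an integer $t$ with $|x-z^*|\le2^t$, starting from $x=0$ and $t=E$. While $t\ge1$, let $\Delta$ be the distance from $t$ to the nearest logarithm of a critical scale. Apply Lemma~\ref{lem:zoom} with $\eps=2^t$ and $\rho=2^{\lfloor\Delta\rfloor}$, and then round. This replaces $t$ by $t-\lfloor\Delta/2\rfloor-1$. So $t$ drops by at least $1$ and by more than $\Delta/2$.

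Let $\alpha<\beta$ be consecutive logarithms of critical scales in $[0,E]$, and consider the rounds that start with $t\in(\alpha,\beta]$. While $t\ge(\alpha+\beta)/2$, the distance $\beta-t$ grows by at least $1$ and by a factor of at least $3/2$. Afterwards, $t-\alpha$ drops by at least $1$ and is at least halved in each round. The number of these rounds is therefore at most a constant times $\log E$. The total number of rounds is polynomial, and we obtain a cheap $x$ with $|x-z^*|\le1$.

It remains to step into $\Omega$. Let $\eps$ be a sufficiently small power of two with $1/\eps$ polynomial. Round once more so that $|x-z^*|\le\eps$, and build the quadratic model with $\xi\le\eps^2$. By \eqref{eq:value} and $sg_i(z^*)\ge1$, the vector $h$ solves
\[
\|d\|_\infty\le\eps,\qquad s\,(q(x)-Md)_i\ge\tfrac12\quad(i=1,\dots,m).
\]
Take a cheap solution $d$ and put $z=x-d$. Then $sq_i(z)\ge\frac12-O(\eps^2)\ge\frac14$ for all $i$. The added affine constraints have $q_i=g_i$, so they hold at $z$. Thus $z$ is in the required box, and $z_{j(i)}\in I_i$ for all $i$. It follows that $|z_{j(i)}-a_i|\le\min(\eps,w_i)$, and Taylor's theorem gives $g_i(z)=q_i(z)+O(\eps^2)$. Hence $sg_i(z)>0$ for all $i$. Finally, we undo the scaling.
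\end{proof}

\section{Proofs of the Theorems}

\subsection{Approximate Solutions}

We use two known bounds.
\begin{itemize}
\item \emph{Ball theorem} (\cite{BR}, in the form given in~\cite{SS,MS}). A satisfiable quantifier-free formula of length $L\ge4$ in $n$ variables has a solution of norm at most $2^{L^{8n}}$.
\item \emph{Distance theorem} (\cite[Corollary~3.4]{SS}). Two disjoint compact subsets of $\R^n$, defined by formulas of length at most $L$ with $L\ge5n$, have distance at least $2^{-2^{L+5}}$.
\end{itemize}

Call $z$ an \emph{$\eta$-solution} of a conjunction $\Phi$ if, for every constraint, the corresponding tuple of coordinates of $z$ is within distance $\eta$ of the relation. The next lemma is a variant of the approximation lemma in~\cite{MS}.

\begin{lemma}\label{lem:gap}
There is a polynomial $p$ with the following property. Let $\Phi$ be a conjunction of closed semi-algebraic constraints of total length $L$, let $k\ge0$ be an integer, and put $\eta=2^{-2^{p(L+k)}}$. If $\Phi$ has an $\eta$-solution $z$ with $\|z\|_\infty\le2^{2^k}$, then $\Phi$ has a solution.
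\end{lemma}

\begin{proof}
Use coordinates $z$, a tuple $y_c$ for every constraint $c$, and $B_0,\dots,B_k$. Require $B_0=2$ and $B_{i+1}=B_i^2$, and bound all coordinates of $z$ and of the $y_c$ by $B_k+1$ in absolute value. Let $X$ be the subset on which each $y_c$ equals the tuple of $z$ occurring in $c$. Let $Y$ be the subset on which each $y_c$ lies in the relation of $c$. Both sets are compact and have formulas of length polynomial in $L+k$. The $\eta$-solution shows that their distance is at most $L\eta$. For suitable $p$, the distance theorem implies that they meet, and a common point solves $\Phi$.
\end{proof}

\subsection{One-Sided Constraints}

The \emph{size} of an integer polynomial is its degree plus the bit length of its coefficients. We use the following standard form of cylindrical algebraic decomposition in the plane; see~\cite[Chapters~5 and~11]{BPR}. Let $R\subseteq\R^2$ be closed and defined by a formula of polynomial length. Then there is a non-zero $D\in\Z[X]$ of polynomial size, with $D(0)=0$, such that the following hold.
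\begin{enumerate}
\item[(D1)] Over a real root of $D$, the fibre of $R$ is a finite union of closed intervals. Their finite endpoints are roots of integer polynomials of polynomial size.
\item[(D2)] Over a component $I$ of $\{D\neq0\}$, the set $R$ is a finite disjoint union of bands $f_-(x)\le y\le f_+(x)$. Each $f_\pm$ is either analytic on $I$ or identically $\pm\infty$.
\item[(D3)] For each finite $f=f_\pm$, each of $f,f',f''$ is a root of some $P(x,Y)\in\Z[x,Y]$ of polynomial size whose highest and lowest non-zero coefficients in $Y$ divide $D$.
\item[(D4)] Either $f''=0$ on $I$, or $f''$ has no zero on $I$ and $f'''/f''$ is monotone and does not change sign.
\end{enumerate}
For (D3) and (D4), implicit differentiation expresses $f',f'',f'''$ and $f''''f''-(f''')^2$ as rational functions of $(x,f(x))$. Resultants then give polynomial equations of polynomial size for them. We multiply $D$ by the highest and lowest non-zero coefficients of these equations, after which each of these functions vanishes everywhere or nowhere on $I$.

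\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Phi$ be an instance of length $L$. For each binary constraint $(x,y)\in R$, take the polynomial $D$ of $R$ and add the condition ``$D(x)=0$ or $uD(x)=1$'', with a new variable $u$. This does not affect satisfiability. The ball theorem gives $B=2^{2^k}$, with $k$ a fixed polynomial in $L$, such that a satisfiable $\Phi$ has a solution $z^\circ\in[-B/2,B/2]^n$ at which each of these values $D(x)$ is zero or has absolute value at least $1/B$. Let $\eta$ be given by Lemma~\ref{lem:gap}.

\paragraph{Verification.}
The machine guesses a straight-line program of polynomial length, with divisions, for a point $z$. It checks that no division by zero occurs, that $\|z\|_\infty\le B$, and that $z$ is an $\eta$-solution. For a single constraint, the last condition is a first-order formula in a bounded number of variables, one of which stands for $\eta$. Its quantifiers can be eliminated in polynomial time~\cite[Chapter~14]{BPR}, and the result is evaluated with the PosSLP oracle. By Lemma~\ref{lem:gap}, the machine accepts only satisfiable instances.

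Conversely, let $z^\circ$ be a solution as above. We must find a cheap $\eta$-solution in $[-B,B]^n$. To do so, we replace each constraint by strict inequalities to which Proposition~\ref{prop:cheap} applies. An addition constraint becomes $|x+y-z|<\eta$. Now consider a binary constraint $(x,y)\in R$, with values $(x^\circ,y^\circ)$ at $z^\circ$.

\paragraph{Fibres.}
If $D(x^\circ)=0$, then $y^\circ$ lies in an interval $[\beta_-,\beta_+]$ from (D1). Lemma~\ref{lem:root} gives cheap approximations $\hat x,\hat\beta_\pm$ of $x^\circ,\beta_\pm$ within $\eta/8$. We impose
\[
|x-\hat x|<\eta/2,\qquad\hat\beta_--\eta/2<y<\hat\beta_++\eta/2,
\]
omitting infinite bounds. These inequalities hold at $z^\circ$ with moderate slack, and they force $(x,y)$ to be within $\eta$ of $R$.

\paragraph{Bands.}
Otherwise $(x^\circ,y^\circ)$ lies in a band from (D2). Let $r$ be the distance from $x^\circ$ to the nearest real root $\alpha$ of $D$. It is moderate, because $r\le|x^\circ|$ and $|D(x^\circ)|\ge1/B$.

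Let $f$ be a finite boundary function of the band, and let $|x-x^\circ|\le3r/4$. The real roots of $D$ are at distance at least $r/4$ from $x$. The other roots have imaginary parts of moderate absolute value, by the root separation bound for integer polynomials. So the extreme coefficients in (D3) have moderate absolute value at $x$. By Cauchy's root bound, $|f(x)|,|f'(x)|,|f''(x)|$ are at most a moderate number, and $|f''(x)|$ is moderate unless $f''=0$. Hence there is an integer $\Lambda\ge1$ with polynomially many bits such that $\bigl|\ln|f''(x)|\bigr|\le\Lambda$ for these $x$, whenever $f''\ne0$.

In that case $f'''/f''$ is the derivative of $\ln|f''|$, and it is monotone of constant sign. If $|x-x^\circ|\le r/2$, then $|f'''/f''|$ is at least its value at $x$ on an adjacent interval of length $r/4$. Integrating over this interval gives
\begin{equation}\label{eq:third}
|f'''(x)|\le\frac{8\Lambda}{r}\,|f''(x)|\qquad\text{for }|x-x^\circ|\le r/2 .
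\end{equation}
This also holds if $f''=0$.

Let $\tau$ be the power of two in $(r/128\Lambda,\,r/64\Lambda]$. Approximating $\alpha$ within $r$ by Lemma~\ref{lem:root} and then rounding, we obtain a cheap $\hat x$ with $|\hat x-x^\circ|\le\tau$. Put $I'=[\hat x-2\tau,\hat x+2\tau]$. We impose
\begin{equation}\label{eq:band}
|x-\hat x|<2\tau,\qquad f_+(x)-y+\eta>0,\qquad y-f_-(x)+\eta>0,
\end{equation}
again omitting infinite bounds. These inequalities hold at $z^\circ$ with moderate slack, and they force $(x,y)$ to be within $\eta$ of $R$.

\paragraph{Signs.}
A point with $f_+''<0$ or $f_-''>0$ gives a convex arc of $R$. A point with $f_+''>0$ or $f_-''<0$ gives a concave arc. If the instance has no convex arc, the last two left-hand sides in \eqref{eq:band} are therefore always convex, and we take $s=1$. Otherwise it has no concave arc, they are always concave, and we take $s=-1$.

In either case, all our inequalities have the form $sg_i>0$, where the non-affine part of $g_i$ is a convex function $\pm f$ on its interval $I'$. Condition~(i) of Proposition~\ref{prop:cheap} follows from \eqref{eq:third}, since $I'$ has length at most $r/16\Lambda$. Condition~(ii) follows from (D3) and Lemma~\ref{lem:root}, and $z^\circ$ satisfies~(iii). The proposition yields the required cheap $\eta$-solution.
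\end{proof}

\subsection{Exact Arithmetic from One Inequality}

We now prove Theorem~\ref{thm:complete}. Call a variable $x$ \emph{tracked} if another variable, written $\var{x^2}$, equals $x^2$ in every solution. The bracket notation is from~\cite{MS}. Each gadget below has constant size and is satisfiable for all values of its tracked inputs. We describe the gadgets for $y\le x^2$. They also work with all squaring inequalities reversed, because we only use that the slacks have a common sign.

If $x$ and $y$ are tracked, then so are $x+y$ and $x-y$. Indeed, the constraints
\[
A^+\le(x+y)^2,\qquad A^-\le(x-y)^2,\qquad A^++A^-=2\var{x^2}+2\var{y^2}
\]
force both inequalities to be tight. Products are available up to a common positive factor.

\begin{lemma}\label{lem:product}
Let $t_1,\dots,t_4$ be tracked, and put $Z=1+t_1^2+\dots+t_4^2$. There is a gadget that produces tracked variables equal to $t_it_j/Z$ for all $i\ne j$.
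\end{lemma}

\begin{proof}
Fix $j$. Introduce variables $w_1,\dots,w_5\in[-1,1]$. For $i\le5$ and $l\le4$, introduce variables $A^\pm_{il}\le(w_i\pm4t_l)^2$, and let $a^\pm_{il}\ge0$ denote the slacks of these inequalities. Define the linear expressions
\begin{align*}
P_{il}&=(A^+_{il}-A^-_{il})/16=w_it_l-(a^+_{il}-a^-_{il})/16,\\
Q_{il}&=(A^+_{il}+A^-_{il})/2-16\var{t_l^2}=w_i^2-(a^+_{il}+a^-_{il})/2 .
\end{align*}
With the Kronecker symbol $\delta_{ij}$, we impose
\[
w_i-P_{5i}=\delta_{ij}\quad(i\le4),\qquad w_5+\sum_{l\le4}P_{ll}=0,\qquad\frac14\sum_{i,l}Q_{il}=w_j .
\]
Let $\Sigma$ be the sum of all slacks. Define $r_i=w_i-w_5t_i-\delta_{ij}$ for $i\le4$, and $r_5=w_5+\sum_{l\le 4}w_lt_l$. The first two groups of equations give $\sum_i|r_i|\le|\Sigma|/16$. The last equation gives $|w|^2-w_j=\Sigma/8$. On the other hand,
\[
w\cdot r=|w|^2-w_j,
\]
because the terms involving $t$ cancel. Since $|w_i|\le1$, we obtain $|\Sigma|/8\le|\Sigma|/16$. So all slacks vanish, $r=0$, and $Q_{i1}=w_i^2$. The unique solution of $r=0$ is
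\[
w_5=-t_j/Z,\qquad w_i=\delta_{ij}-t_it_j/Z\quad(i\le4).
\]
Conversely, this vector has $|w|^2=w_j$, so $|w|\le1$, and it satisfies all constraints with zero slacks. For $i\le4$ with $i\neq j$, we output $-w_i$, whose square is $Q_{i1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Membership follows from Theorem~\ref{thm:upper}. For hardness, note that Boolean variables are available in both problems. In the first one, $0\le b\le1$ and $b\le b^2$ force $b\in\{0,1\}$. Clauses over Boolean variables are linear inequalities.

We represent an integer $N$ by a pair $(u,e)$ of tracked variables in $[-1,1]$ with $e>0$ and $N=u/e$. The pair $(1,1)$ represents $1$. Given $(u,e)$ and $(u',e')$, apply Lemma~\ref{lem:product} to $t=(u,e,u',e')$. The pairs
\[
\bigl(uu'/Z,\ ee'/Z\bigr)\qquad\text{and}\qquad\bigl((ue'\pm u'e)/Z,\ ee'/Z\bigr)
\]
are tracked and represent the product, the sum and the difference. Their entries lie in $[-1,1]$, since $|t_it_j|/Z\le1/2$ for $i\ne j$.

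Consider a nondeterministic polynomial-time machine with a PosSLP oracle, and an input for it. By padding, we may assume that the number of queries and the number of gates per query are a fixed polynomial. The Cook--Levin construction gives clauses describing an accepting run with guessed oracle answers. For every gate of every query, we include Boolean variables that select exactly one first operand, one second operand and one operation.

For each gate we build all three operations. The operands and the result are selected by inequalities $|X-X'|\le2(1-b)$, applied to all four entries $u,e,\var{u^2},\var{e^2}$. Such an inequality copies a value if $b=1$ and is void if $b=0$. By induction, the pair at each gate is tracked and represents the value of that gate. Moreover, every assignment satisfying the clauses extends to a solution of these constraints.

Finally, let $(u,e)$ be the output of a query and let $b$ be the guessed answer. We impose $u-e\ge-2(1-b)$ and $u\le b$. For $b=1$ this says $N\ge1$, and for $b=0$ it says $N\le0$. So the instance is satisfiable exactly when there is an accepting run with correct answers.
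\end{proof}

\subsection{Two-Sided Constraints}

We reduce from ETR-SQUARE, which is \ER-hard by~\cite[Section~2]{MS}. Its constraints are $x+y=z$, $x\ge0$, $x=1$ and $y=x^2$, and all solutions are promised to lie in $[-1,1]^n$. We first prepare the matrix that handles the ratio of the bends.

\begin{lemma}\label{lem:matrix}
Every real algebraic number $\sigma$ is an eigenvalue of a rational square matrix $A$ with a right eigenvector $v$ and a left eigenvector $\lambda$ whose entries are all positive.
\end{lemma}

\begin{proof}
Let $A_0$ be the $d\times d$ companion matrix of the minimal polynomial of $\sigma$. Since $\sigma$ is a simple eigenvalue, there are real right and left eigenvectors with $\lambda_0^\top v_0=d$. Choose a real invertible matrix $S$ that maps $v_0$ to the all-ones vector $\mathbf1$ and maps $\lambda_0^\perp$ onto $\mathbf1^\perp$. Then $Sv_0=\mathbf1$ and $\lambda_0^\top S^{-1}=\mathbf1^\top$. Both vectors stay positive when we replace $S$ by a nearby rational matrix. Take $A=SA_0S^{-1}$.
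\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The coordinate changes in the definition of an arc can be expressed with linear constraints and the constants in $K$. So we may assume that both arcs are at the origin, given by functions $f$ and $g$ with $f''(0)=a$ and $g''(0)=b$. We work with a constant $\delta\le\sup T$; for the first statement take $\delta=1$. In this proof, $O(\cdot)$ hides constants that do not depend on the instance.

\paragraph{Range.}
Let $c$ and $c'$ be small powers of $1/2$. They are chosen after all other constants, first $c$ and then $c'$. We construct $c\delta$ and $c'\delta$ by repeated halving, and we confine every variable named below to $[-c\delta,c\delta]$. On this range, $R_1$ implies $y\ge f(x)$ and $R_2$ implies $y\le g(x)$.

The linear constraints below have boundedly many terms, with coefficients from a fixed finite set. Their translation into additions therefore uses auxiliary variables of size $O(c\delta)$, which gives the promise for small $c$. The number of variables does not depend on $\delta$, so we can set $\delta=T(n)$ at the end. In the solutions that we construct, all named variables have size $O(c'\delta)$, so the range constraints will hold.

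\paragraph{Symmetrization.}
Put
\[
F(u)=f(u)+f(-u)=au^2+O(|u|^3),\qquad G(u)=g(u)+g(-u)=bu^2+O(|u|^3).
\]
We enforce $F(u)\le w$ by $(u,y_1)\in R_1$, $(-u,y_2)\in R_1$ and $y_1+y_2\le w$. If $F(u)\le w$, these constraints are satisfied by points on the graph of $f$. In the same way, $R_2$ enforces $w\le G(u)$.

\paragraph{A Small Unit.}
Choose positive rationals $\alpha,\beta$ with $1<\alpha a<2<\beta b<3$. For small $c$ and $|u|\le c\delta$, we have $u^2\le\alpha F(u)\le\beta G(u)\le3u^2$. Impose
\[
\eps_0=c'\delta,\qquad\alpha F(\eps_i)\le\eps_{i+1}\le\beta G(\eps_i)\quad(i=0,\dots,N),
\]
where $N$ is chosen below. These constraints are satisfiable, and they imply $\eps_i^2\le\eps_{i+1}\le3\eps_i^2$. Put $\eps=\eps_N$ and $\theta=\eps_{N+1}$. For small $c'$, every solution has
\[
0<\eps\le\min\bigl(c'\delta,\,2^{-2^N}\bigr),\qquad\eps^2\le\theta\le3\eps^2 .
\]

\paragraph{Squaring Gadget.}
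Apply Lemma~\ref{lem:matrix} to $\sigma=\sqrt{b/a}$, and normalize $v_1=1$. Fix an integer $\kappa$ with $1/\kappa\le v_i\le\kappa/3$ for all $i$. For an input $t\in[\eps,3\eps]$, introduce vectors of variables $x$ and $s$ with
\begin{equation}\label{eq:gadget}
x_1=t,\qquad\eps/\kappa\le x_i\le\kappa\eps,\qquad F\bigl((Ax)_i-k\theta\bigr)\le s_i\le G(x_i+k\theta),
\end{equation}
where $k$ is a large integer constant. The output is $S(t)=s_1$. We claim that $S(t)=bt^2$ is always possible, and that $S(t)=bt^2+O(\eps^3)$ is forced.

For the first claim, take $x=tv$ and $s_i=bx_i^2$, so that $Ax=\sigma x$. For small $c'$ we have $k\theta\le\min(1,\sigma)\,x_i$. Then
\begin{align*}
G(x_i+k\theta)&\ge bx_i^2+2bx_ik\theta-C\eps^3,\\
F(\sigma x_i-k\theta)&\le bx_i^2-a\sigma x_ik\theta+C\eps^3,
\end{align*}
where $C$ does not depend on $k$. Since $x_i\theta\ge\eps^3/\kappa$, a large $k$ makes \eqref{eq:gadget} true.

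For the second claim, every solution of \eqref{eq:gadget} satisfies
\begin{equation}\label{eq:sandwich}
a(Ax)_i^2-O(\eps^3)\le s_i\le bx_i^2+O(\eps^3).
\end{equation}
As $x_i\ge\eps/\kappa$, this gives $\sigma x_i-(Ax)_i\ge-O(\eps^2)$ for all $i$. But $\lambda^\top(\sigma x-Ax)=0$ and $\lambda$ is positive, so each of these differences is $O(\eps^2)$ in absolute value. In particular, $(Ax)_1=\sigma t+O(\eps^2)$. Now \eqref{eq:sandwich} gives $s_1=bt^2+O(\eps^3)$.

\paragraph{Reduction.}
Let $\Phi$ be an instance of ETR-SQUARE. Represent each variable $x$ by a variable $X\in[-\eps,\eps]$, which stands for $\eps x$. Linear constraints carry over, with $\eps$ in place of $1$. For each constraint $y=x^2$, use five gadgets and impose
\[
4S(2\eps+X)+4S(2\eps-X)-8S(2\eps)+S(2\eps-Y)-S(2\eps+Y)=0 .
\]
If $S(t)=bt^2$ throughout, the left-hand side equals $8b(X^2-\eps Y)$. So every solution of $\Phi$ gives a solution of the new instance.

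Conversely, take a solution of the new instance and put $x=X/\eps$. Then $X^2-\eps Y=O(\eps^3)$, that is, $|x^2-y|=O(\eps)$. This is an $O(2^{-2^N})$-solution of $\Phi$ in $[-1,1]^n$. For a suitable $N$ polynomial in the length of $\Phi$, Lemma~\ref{lem:gap} shows that $\Phi$ is satisfiable.
\end{proof}

\subsection{Classification and Applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algebraic constants and the constraint $x\ge0$ are closed semi-algebraic relations without arcs. So (b) follows from Theorem~\ref{thm:upper}.

In (a), membership in \ER{} is immediate. Let $R\in\Gamma$ have an arc at $p$. Exchange and reverse the axes as in the definition, but do not translate. Near $p$, the arc is the graph of the function $f$ that assigns to $x$ the smallest or the largest $y$ with $(x,y)\in R$ in a small rational box. Hence $f$ and $f''$ are semi-algebraic there. Move $p$ slightly along the graph to a point with rational first coordinate. At this point $R$ has an arc of the same kind, and both the second coordinate and the bend are algebraic. Do this for one convex and one concave arc, and apply Theorem~\ref{thm:lower}.
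\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MS}]
Exchanging the variables if necessary, assume $f_y(0,0)\ne0$. By the implicit function theorem, the curve $f=0$ is locally the graph of a $C^3$-function whose second derivative at $0$ is
\[
-\frac{f_y^2f_{xx}-2f_xf_yf_{xy}+f_x^2f_{yy}}{f_y^3}(0,0).
\]
The set $f\ge0$ lies above the graph if $f_y(0,0)>0$, and below it otherwise. So this set has a convex arc if the numerator is negative, and a concave arc if it is positive. These are the conditions ``convexly curved'' and ``concavely curved'' of~\cite{MS}. If the partial derivatives are algebraic, so is the bend, and Theorem~\ref{thm:lower} applies.

For an equality constraint, the same curve is both a convex and a concave arc. Thus $b/a=1$, whatever the derivatives are. The membership arguments of~\cite{MS} do not use rationality.

Finally, if $h$ is not affine, then $h''(x_0)\neq0$ at some rational $x_0$. The constraint $y=h(x_0)$ defines the only further constant that Theorem~\ref{thm:lower} requires.
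\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:packing}]
(a) Let the piece $P_i$ be translated by $p_i\in\R^2$. Two pieces have disjoint interiors exactly when $p_i-p_j$ avoids the open convex set $U=\operatorname{int}P_j-\operatorname{int}P_i$. A formula for $U$ is found in polynomial time by quantifier elimination in a bounded number of variables.

The closed set $\R^2\setminus U$ has no convex arc. Indeed, at a convex arc the tangent line would contain points of $U$ on both sides of the point of tangency. That point would then lie in $U$ by convexity.

To express containment, choose a rectangle around the container and triangulate the region between them. Each piece must lie in the rectangle, which confines $p_i$ to a rectangle. Each piece must also be interior-disjoint from each triangle, which is a constraint of the kind just considered. Now Theorem~\ref{thm:upper} applies.

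(b) Rational diagonalization writes each $q_i$ as an affine function plus $\sum_lc_l\ell_l(z)^2$, with rational $c_l>0$ and rational linear forms $\ell_l$. Replace each square by a new variable $y_l$. Impose $y_l\le\ell_l(z)^2$ for the first system and $y_l\ge\ell_l(z)^2$ for the second. The result is equisatisfiable and one-sided, so Theorem~\ref{thm:upper} applies again.
\end{proof}

\end{document}
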